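\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{\textsf{Theorem}}[section]
\newtheorem{prop}{\textsf{Proposition}}[section]
\newtheorem{rem}{\textsf{Remark}}
\newcommand{\pro}{{\sc Proof}.~}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\W}{\dot W^1_2}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\normalsize\bf ON EXTREMAL FUNCTIONS FOR THE MAZ'YA--SOBOLEV INEQUALITY\\
IN BOUNDED DOMAINS: A SHORT PROOF OF EXISTENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\ge3$ and $2\le m\le n-1$. We write points of $\R^n=\R^m\times\R^{n-m}$ as
$x=(y;z)=(y_1,x')$, where $x'=(y';z)\in\R^{n-1}$, and we set $\PP=\{y=0\}$, $\Rp=\{y_1>0\}$.
Fix $0<\sigma<1$ and put
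$$q=\frac{2n}{n-2\sigma},\qquad s=q(1-\sigma),\qquad w(x)=|y|^{-s},\qquad
\|v\|=\Big(\int w|v|^q\,dx\Big)^{1/q}.$$
Then $2<q<\frac{2n}{n-2}$ and $0<s<2$. For a domain $\Omega\subset\R^n$, let $\W(\Omega)$ be
the completion of $\CC_0^\infty(\Omega)$ in the norm $\|\nabla v\|_2$.
{\bf The Maz'ya--Sobolev inequality} \cite[Sec.~2.1.6]{M} states that
\begin{equation}\label{inf}
\mu(\Omega):=\inf_{v\in\W(\Omega)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|^2}>0 .
\end{equation}

The question is whether this infimum is attained when $\Omega$ is bounded and $\PP$ touches
$\partial\Omega$ without entering $\Omega$. Ghoussoub and Robert \cite{GhR1} proved by blow-up
analysis that it is, if $\Omega$ is smooth and at each point of $\PP\cap\partial\Omega$ the
principal curvatures are nonpositive and not all zero. The main theorem of Nazarov
\cite[Theorem 3.1]{N}, and its limit case \cite[Theorem 3.2]{N}, allow a $\CC^1$ boundary. They
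impose conditions of average concavity and regular variation at a single point.

For a point singularity ($m=n$) see \cite{GhK}, \cite{GhR}, \cite{DN} and \cite{ChL}. Average
concavity is the hypothesis of Demyanov and Nazarov \cite{DN}; their method was carried over to
the spectral fractional Laplacian in \cite{U}. For the two theorems of \cite{N} we know of no
proof other than the original one.\medskip

We give a short proof of both theorems, which also removes the assumption of regular variation.
The test function is that of \cite{DN} and \cite{N}: a minimizer for the half-space, dilated,
bent along $\partial\Omega$ and cut off. In \cite{N} the numerator and the denominator in
(\ref{inf}) are expanded asymptotically, using the symmetry of the minimizer. We need neither
the expansions nor the symmetry, for the following reasons.
\begin{enumerate}
\item Jensen's inequality bounds the denominator from below with no remainder. Together with one
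integration by parts, it gives an inequality valid for every bending, small or not.
\item A rotated minimizer is again a minimizer, so this inequality can be averaged over rotations.
\item It is enough to find one suitable dilation. An elementary differential identity provides it.
\end{enumerate}
The required properties of the half-space minimizer are proved here as well. Their key point,
the bound by $Cy_1$, follows from a single truncation argument, which replaces the elliptic
theory in domains with edges. No result of \cite{N} or \cite{GhR1} is used. The results of
\cite{N} on general wedges are not our subject.

Besides the test function and the comparison of $\mu(\Omega)$ with $\mu(\Rp)$, we take from
\cite{N} the use of the Kelvin transform, of the Hopf lemma and of the Poincar\'e inequality on
spheres. Our integration by parts is Rellich's identity \cite{R}, and it condenses a computation
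of \cite[Sec.~5]{N}. Other borrowed devices are credited where they occur.\medskip

Section \ref{half} treats the half-space. In Section \ref{main} we state the theorems and deduce
them from one estimate, which is derived in Sections \ref{bend} and \ref{deriv}.\medskip

We use the following notation: $\mu=\mu(\Rp)$; $\br x=(1+|x|^2)^{1/2}$; $a_+=\max\{a,0\}$;
$e_1$ is the unit vector of the $y_1$-axis; $\nabla'$ is the gradient in $x'$; $M_\rho[h]$ is
the mean value of $h$ over the sphere $|x'|=\rho$ in $\R^{n-1}$. Functions in $\W(\Omega)$ are
extended by zero. Positive constants $c$, $C$ may change from line to line. They never depend
on the parameter $\varepsilon$, and dependence on $\delta$ is shown explicitly.

\section{The Maz'ya--Sobolev inequality in the half-space}\label{half}

We begin with a standard observation of Brezis and Lieb \cite{BL}.

\begin{prop}\label{weak}
Let $v_j$ be a minimizing sequence for (\ref{inf}) with $\|v_j\|=1$. If $v_j$ converges weakly
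in $\W(\Omega)$ to $v\ne0$, then $v$ is a minimizer.
\end{prop}

\pro We may assume that $v_j\to v$ a.e. Put $t=\|v\|^q\in\,]0,1]$. By the Brezis--Lieb lemma,
$\|v_j-v\|^q\to1-t$. Hence
$$\mu(\Omega)=\|\nabla v\|_2^2+\lim\|\nabla(v_j-v)\|_2^2\ge
\mu(\Omega)\big(t^{2/q}+(1-t)^{2/q}\big).$$
As $q>2$, this forces $t=1$, while $\|\nabla v\|_2^2\le\mu(\Omega)$.\done

\begin{prop}\label{exist}
The infimum $\mu=\mu(\Rp)$ is attained.
\end{prop}

\pro We use the non-vanishing argument of Lions \cite[Lemma I.1]{L}, with a tiling like that in
\cite[Proposition 1.1]{N}. Dilations and translations in $z$ preserve the quotient (\ref{inf}).
Up to a null set, $\Rp$ is tiled by the images $Q$ of
$$Q_0=\{y:\ y_1>0,\ 1<|y|<2\}\,\times\,]0,1[^{\,n-m}$$
under integer translations in $z$ followed by dyadic dilations. A function $v\in\W(\Rp)$
vanishes on the part of $\partial Q_0$ where $y_1=0$. So the Sobolev and Friedrichs inequalities
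give $\|v{\bf 1}_Q\|^2\le C\int_Q|\nabla v|^2dx$ for $Q=Q_0$, and by invariance for all $Q$.
Summing over $Q$, we get
$$\|v\|^q\le C\,\|\nabla v\|_2^2\ \sup_Q\|v{\bf 1}_Q\|^{q-2}.$$
Thus a normalized minimizing sequence can be rescaled and translated so that
$\|v_j{\bf 1}_{Q_0}\|\ge c$. The embedding $W^1_2(Q_0)\hookrightarrow L_q(Q_0)$ is compact, so a
subsequence has a nonzero weak limit, and Proposition \ref{weak} applies.\done

Fix a minimizer $\phi\ge0$ with $\|\phi\|=1$. It satisfies, in the weak sense,
\begin{equation}\label{euler}
-\Delta\phi=\mu w\phi^{q-1}\quad\mbox{in }\Rp .
\end{equation}

\begin{prop}\label{bounds}
We have $\phi\in\CC^2(\Rp)\cap\CC^1(\overline{\Rp})$ and
\begin{equation}\label{decay}
\phi(x)\le Cy_1\br x^{-n},\qquad |\nabla\phi(x)|\le C\br x^{-n}.
\end{equation}
The function $k(x'):=\br{x'}^{2n}\phi_{y_1}^2(0,x')$ is continuous and positive on $\R^{n-1}$,
and it has a finite positive limit at infinity.
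\end{prop}

\pro {\bf 1}. We first show that $U=\phi/y_1$ is bounded, by the level set method of De Giorgi
and Ladyzhenskaya--Ural'tseva (cf. \cite[Ch.~II, Sec.~5]{LU}). Let $d\nu=wy_1^q\,dx$, so that
$\int U^qd\nu=1$. For $t>0$ put
$$v_t=(\phi-ty_1)_+,\qquad I(t)=\int wy_1^{q-1}v_t\,dx=\int(U-t)_+\,d\nu .$$
The function $I$ is locally Lipschitz, and $-I'(t)=\nu\{U>t\}$ a.e. As $t\to\infty$,
\begin{equation}\label{tail}
\|v_t\|^q+t^{q-1}I(t)\le2\int_{\{U>t\}}U^q\,d\nu\to0 .
\end{equation}

By Hardy's inequality $U\in L_2(\Rp)$, so $\{U>t\}$ has finite Lebesgue measure. Therefore
$\nabla v_t\in L_1\cap L_2$, and $v_t\in\W(\Rp)$ because $0\le v_t\le\phi$. On almost every
half-line $x'={\rm const}$, the function $v_t$ vanishes at $y_1=0$ and outside a set of finite
length. Hence $\int(v_t)_{y_1}dx=0$, that is,
$\|\nabla v_t\|_2^2=\int\nabla\phi\cdot\nabla v_t\,dx$. Now (\ref{inf}) and (\ref{euler}) give
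$$\|v_t\|^2\le\int w\,(v_t+ty_1)^{q-1}v_t\,dx\le C\|v_t\|^q+Ct^{q-1}I(t).$$
For large $t$ the term $C\|v_t\|^q$ is absorbed on the left, by (\ref{tail}). H\"older's
inequality then yields
$$I^2\le\|v_t\|^2(-I')^{2-2/q}\le Ct^{q-1}I\,(-I')^{2-2/q}.$$
Suppose that $I$ never vanishes. With $\theta=\frac{q-2}{2q-2}$ the last inequality reads
$-(I^\theta)'\ge ct^{-q/2}$. Integration over $]t,\infty[$ gives $I(t)\ge ct^{1-q}$, contrary
to (\ref{tail}). So $I(t)=0$ for some $t$, and $\phi\le ty_1$.\medskip

{\bf 2}. Consequently, the odd extension of $\phi$ solves $-\Delta\phi=h$ in $\R^n$, where
$|h|\le C|y_1|^{q\sigma-1}$. Fix a ball $B$ and put $\gamma=\min\{q\sigma,1\}$. The integral of
$|h|{\bf 1}_B$ over any ball of radius $r$ is at most $Cr^{n-1+\gamma}$. Summing over dyadic
radii, we obtain, uniformly in $x$,
$$\int_{B\cap\{|\xi-x|<r\}}|x-\xi|^{1-n}\,|h(\xi)|\,d\xi\le Cr^\gamma .$$
Thus, if the Newtonian kernel is smoothly cut off at distance $r$ from its pole, the resulting
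potentials of $h{\bf 1}_B$ converge uniformly, together with their gradients, as $r\to0$. So the
Newtonian potential of $h{\bf 1}_B$ is of class $\CC^1$. It differs from $\phi$ by a function
harmonic in $B$, whence $\phi\in\CC^1(\overline{\Rp})$. Inside $\Rp$ the right-hand side of
(\ref{euler}) is now locally Lipschitz, so $\phi\in\CC^2(\Rp)$. The strong maximum principle and
the Hopf lemma give $\phi_{y_1}(0,x')>0$.\medskip

{\bf 3}. The Kelvin transform $\phi^*(x)=|x|^{2-n}\phi(x/|x|^2)$ preserves the Dirichlet
integral. It also preserves $\|\cdot\|$, since $2s+(n-2)q=2n$. So $\phi^*$ is a minimizer, and
Steps 1 and 2 apply to it. The formula $\phi(x)=|x|^{2-n}\phi^*(x/|x|^2)$ now gives
(\ref{decay}) for $|x|\ge1$; for $|x|\le1$ it is already proved. The same formula shows that
$|x'|^n\phi_{y_1}(0,x')\to\phi^*_{y_1}(0)>0$ as $x'\to\infty$.\done

\section{Existence theorems in a bounded domain}\label{main}

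Let $\Omega$ be a bounded domain with $\PP\cap\Omega=\emptyset$ and $0\in\partial\Omega$. We
require $\partial\Omega$ to be of class $\CC^1$ near $\PP\cap\partial\Omega$; elsewhere it is
arbitrary. Since $\PP$ does not enter $\Omega$, it is tangent to $\partial\Omega$ at the origin.
Hence, after a rotation in $y$, there is a ball $B_0$ centered at the origin such that
\begin{equation}\label{chart}
\begin{gathered}
\Omega\cap B_0=\{y_1>F(x')\}\cap B_0,\qquad F\in\CC^1_0(\R^{n-1}),\\
F(0)=0,\qquad\nabla'F(0)=0,\qquad F(0;z)\ge0\ \mbox{ for small }z .
\end{gathered}
\end{equation}
(We have cut off $F$ away from $B_0$.) After a translation in $z$, a description of the same kind
holds at every point of $\PP\cap\partial\Omega$. The remaining hypotheses concern the origin only.

Let $\overline F$ be the average of $F$ over the group $G=O(m-1)\times O(n-m)$, which acts on
$y'$ and $z$ separately. Put
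$$f(\rho)=M_\rho[F]=M_\rho[\overline F],\qquad f_+(\rho)=M_\rho[(\overline F)_+],\qquad
f_2(\rho)=M_\rho[|\nabla'F|^2].$$
Note that $f$ is continuous and $f(\rho)=o(\rho)$. We assume that
\begin{equation}\label{concave}
f(\rho)<0\ \mbox{ for small }\rho,\qquad\quad\rho f_2(\rho)=o(|f(\rho)|)\ \mbox{ as }\rho\to0,
\end{equation}
and that, for small $\delta$,
\begin{equation}\label{diverge}
\int_0^\delta\frac{|f(\rho)|}{\rho^{n+2}}\,d\rho=\infty .
\end{equation}
The first condition in (\ref{concave}) is the {\bf average concavity} of \cite{DN}.

\begin{theorem}\label{Th1}
Let (\ref{concave}) and (\ref{diverge}) hold, and let $f_+=o(|f|)$ as $\rho\to0$. Then, for
every $0<\sigma<1$, we have $\mu(\Omega)<\mu$, and (\ref{inf}) has a minimizer.
\end{theorem}

This contains \cite[Theorem 3.1]{N}. Indeed, write $\overline F(x')=f_1(|y'|,|z|)$ and
$a(\beta)=\cos^{m-2}\beta\,\sin^{n-m-1}\beta$. The hypotheses of that theorem are
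(\ref{concave}), the two conditions
\begin{gather}
a(\beta)\,|f_1(\rho\cos\beta,\rho\sin\beta)|\le C|f(\rho)|\quad\mbox{for small }\rho,\label{N1}\\
\lim_{\rho\to0}\frac{f_1(\rho\cos\beta,\rho\sin\beta)}{f(\rho)}\ge0\label{N2}
\end{gather}
for $\beta\in[0,\frac\pi2]$, and regular variation of $f$ of order $\alpha\in[1,n+1[$. The latter
means that $f(t\rho)/f(\rho)\to t^\alpha$ as $\rho\to0$, for every $t>0$. It implies
\begin{equation}\label{order}
\ln|f(\rho)|\,/\ln\rho\to\alpha ,
\end{equation}
see \cite[Ch.~1]{Se}, and (\ref{diverge}) follows. Next,
\begin{equation}\label{plus}
\frac{f_+(\rho)}{|f(\rho)|}=C\int_0^{\pi/2}
\Big(-\frac{f_1(\rho\cos\beta,\rho\sin\beta)}{f(\rho)}\Big)_+a(\beta)\,d\beta .
\end{equation}
The integrand is bounded by (\ref{N1}) and tends to zero by (\ref{N2}). So $f_+=o(|f|)$.

\begin{rem}
Theorem \ref{Th1} also covers oscillating boundaries such as $F(x')=-|y'|^2(2+\sin\ln|x'|)$,
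for which $f$ is not regularly varying.
\end{rem}

If $f$ is almost as small as (\ref{diverge}) permits, a weaker condition on $f_+$ is enough.

\begin{theorem}\label{Th2}
Let (\ref{concave}) and (\ref{diverge}) hold. Suppose that, as $\rho\to0$, we have $f_+=O(|f|)$
and $f=O(\rho^\alpha)$ for every $\alpha<n+1$. Then the conclusion of Theorem \ref{Th1} holds.
\end{theorem}

By (\ref{order}) and (\ref{plus}), this contains \cite[Theorem 3.2]{N}, whose hypotheses are
(\ref{concave}), (\ref{diverge}), (\ref{N1}) and regular variation of $f$ of order $n+1$.\medskip

{\sc Proof of Theorems \ref{Th1} and \ref{Th2}}.~
{\bf 1}. We check, by the usual localization, that $\mu(\Omega)\ge\mu$ if there is no minimizer.
In that case a normalized minimizing sequence $v_j$ tends weakly to zero, by Proposition
\ref{weak}. Hence $v_j\to0$ in $L_2(\Omega)$ and in $L_q(\Omega)$.

Fix $0<\lambda<1$. Around any point of $\PP\cap\partial\Omega$ take coordinates (\ref{chart}) and
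a small ball $B$ in which $|\nabla'F|\le\lambda$. For $y_1>0$ and $(0,x')\in B$,
$$|y+F(x')e_1|\ge|y+F(0;z)e_1|-\lambda|y'|\ge(1-\lambda)|y| .$$
If $v\in\W(\Omega\cap B)$, then $\psi(x)=v(x+F(x')e_1)$ belongs to $\W(\Rp)$ and satisfies
$\|\psi\|\ge(1-\lambda)\|v\|$ and $\|\nabla\psi\|_2\le(1+\lambda)\|\nabla v\|_2$. Therefore
$\mu\|v\|^2\le L\|\nabla v\|_2^2$, where $L=\big(\frac{1+\lambda}{1-\lambda}\big)^2$.

Choose smooth functions $\chi_0,\dots,\chi_N$ with $\sum\chi_i^2=1$, such that $\chi_0$ vanishes
near $\PP\cap\partial\Omega$ and each of the others is supported in one of these balls. Then
$\|\chi_0v_j\|\to0$, and the triangle inequality in $L_{q/2}(w\,dx)$ gives
$$\mu\le\mu\sum_i\|\chi_iv_j\|^2\le L\sum_i\|\nabla(\chi_iv_j)\|_2^2+o(1)
=L\|\nabla v_j\|_2^2+o(1).$$
Letting $j\to\infty$ and then $\lambda\to0$, we get $\mu\le\mu(\Omega)$.\medskip

{\bf 2}. It remains to show that $\mu(\Omega)\ge\mu$ is impossible. Assume that it holds. In
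Sections \ref{bend} and \ref{deriv} we deduce from this and from (\ref{concave}) that, for all
small $\delta$ and all $\varepsilon>0$,
\begin{equation}\label{key}
\int_0^\delta\Big(M_\rho[k_\varepsilon\overline F]
+\tau\Big(1+\frac\varepsilon\rho\Big)|f(\rho)|\Big)
\frac{\rho^{n-2}\,d\rho}{(\varepsilon^2+\rho^2)^n}\ge-C(\delta).
\end{equation}
Here $k_\varepsilon(x')=k(x'/\varepsilon)$, and $\tau=\tau(\delta)>0$ is independent of
$\varepsilon$ and tends to zero with $\delta$.

By Proposition \ref{bounds}, $k$ is bounded and $\varkappa:=\frac12\inf k>0$. Subtracting from
$k_\varepsilon$ its minimum on the sphere $|x'|=\rho$, we see that for small $\rho$
$$M_\rho[k_\varepsilon\overline F]\le-2\varkappa|f(\rho)|
+f_+(\rho)\,\mathop{\rm osc}\limits_{|x'|=\rho}k_\varepsilon .$$
The oscillation is bounded, and it tends to zero as $\rho/\varepsilon\to\infty$. Since
$f_+=O(|f|)$, there are $R\ge1$ and $K\ge0$, independent of $\varepsilon$ and $\delta$, such
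that for small $\rho$
$$M_\rho[k_\varepsilon\overline F]\le
\begin{cases}-\varkappa|f(\rho)|,&\rho\ge R\varepsilon,\\
\ \ K|f(\rho)|,&\rho<R\varepsilon .\end{cases}$$
In Theorem \ref{Th1}, where $f_+=o(|f|)$, we can take $R=1$ and $K=0$.

Fix a small $\delta$ with $\tau\le\varkappa/4$, and split the integral (\ref{key}) at
$r=R\varepsilon<\delta$. For $\rho\ge r$ the large bracket is at most $-\frac\varkappa2|f|$, and
$\varepsilon^2+\rho^2\le2\rho^2$. For $\rho<r$ it is at most $(K+2\tau)\frac r\rho|f|$, and
$\varepsilon^2+\rho^2\ge(r/R)^2$. Thus, for all $0<r<\delta$,
\begin{equation}\label{AB}
2^{-n-1}\varkappa\,A_2(r)\le(K+2\tau)R^{2n}A_1(r)+C(\delta),
\end{equation}
where
$$A_1(r)=r^{1-2n}\int_0^r|f(\rho)|\,\rho^{n-3}\,d\rho,\qquad
A_2(r)=\int_r^\delta\frac{|f(\rho)|}{\rho^{n+2}}\,d\rho .$$

{\bf 3}. Now we choose the scale. We claim that if $f=O(\rho^\alpha)$ with $1\le\alpha<n+1$, then
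\begin{equation}\label{scale}
\liminf_{r\to0}\frac{A_1(r)}{A_2(r)}\le n+1-\alpha .
\end{equation}
Indeed, the sum $S=A_1+A_2$ satisfies
$$S(r)=O(r^{\alpha-n-1}),\qquad -rS'(r)=(2n-1)A_1(r).$$
Suppose that $A_1\ge\lambda A_2$ for some $\lambda>0$ and all small $r$. Then $-rS'\ge bS$ with
$b=\frac{(2n-1)\lambda}{1+\lambda}$, so $S\ge cr^{-b}$ for small $r$. Hence $b\le n+1-\alpha$,
that is, $\lambda(n-2+\alpha)\le n+1-\alpha$. This proves (\ref{scale}).

By (\ref{diverge}), $A_2(r)\to\infty$ as $r\to0$. Dividing (\ref{AB}) by $A_2(r)$ and using
(\ref{scale}), we obtain
$$2^{-n-1}\varkappa\le\big(K+2\tau(\delta)\big)\,R^{2n}\,(n+1-\alpha).$$
In Theorem \ref{Th1} we have $K=0$; take $\alpha=1$ and let $\delta\to0$. In Theorem \ref{Th2}
let $\alpha\to n+1$. In both cases the right-hand side tends to zero, a contradiction.\done

\section{Estimate for a bent minimizer}\label{bend}

Put $D(u)=\|\nabla u\|_2^2-\mu\|u\|^2$ for $u\in\W(\R^n)$. The first term of the next estimate is
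the one given by Hadamard's variational formula. No smallness of $g$ is required.

\begin{prop}\label{hadamard}
Let $g\in\CC^1_0(\R^{n-1})$ and $u(x)=\phi(x-g(x')e_1)$. Then
\begin{equation}\label{had}
D(u)\le\int_{\R^{n-1}}\Big(kg+C\br{x'}|\nabla'g|^2+C\frac{g^2}{\br{x'}}\Big)
\frac{dx'}{\br{x'}^{2n}},
\end{equation}
where $C$ depends only on $n$, $m$, $\sigma$ and the constants in (\ref{decay}).
\end{prop}

\pro Integrals with no indicated domain are taken over $\Rp$. The substitution
$x\mapsto x+g(x')e_1$ preserves volume, and it gives
\begin{equation}\label{numer}
\|\nabla u\|_2^2=\mu-2\int\phi_{y_1}\nabla'\phi\cdot\nabla'g\,dx
+\int\phi_{y_1}^2|\nabla'g|^2\,dx .
\end{equation}
For the denominator, introduce the probability measure $d\mathfrak m=w\phi^q\,dx$ and the function
$$X=\frac{|y+ge_1|^2}{|y|^2}-1=\frac{2gy_1+g^2}{|y|^2}.$$
We have $X>-1$ a.e., and $X$ is $\mathfrak m$-integrable by (\ref{decay}), since $m\ge2$.
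Negative powers are convex. So the same substitution, Jensen's inequality and Bernoulli's
inequality give
\begin{equation}\label{denom}
\|u\|^2=\Big(\int(1+X)^{-s/2}d\mathfrak m\Big)^{2/q}
\ge\Big(1+\int X\,d\mathfrak m\Big)^{\sigma-1}\ge1-(1-\sigma)\int X\,d\mathfrak m .
\end{equation}

To collect the terms linear in $g$, we use the Rellich vector field
$$Z=2\phi_{y_1}\nabla\phi-\Big(|\nabla\phi|^2-\frac{2\mu}q\,w\phi^q\Big)e_1 .$$
By (\ref{euler}),
$${\rm div}\,Z=\frac{2\mu}q\,w_{y_1}\phi^q=-2\mu(1-\sigma)\frac{y_1}{|y|^2}\,w\phi^q .$$
Proposition \ref{bounds} gives $w\phi^q\le Cy_1^{q\sigma}\br x^{-qn}$. Hence, uniformly for
$x'\in{\rm supp}\,g$, the component $Z\cdot e_1$ tends to $\phi_{y_1}^2(0,x')$ as $y_1\to0$ and
to zero as $y_1\to\infty$. Integrating ${\rm div}(gZ)$ over $\{t<y_1<1/t\}$ and letting $t\to0$,
we get
$$-2\int\phi_{y_1}\nabla'\phi\cdot\nabla'g\,dx
+2\mu(1-\sigma)\int\frac{gy_1}{|y|^2}\,d\mathfrak m
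=\int_{\R^{n-1}}g\,\phi_{y_1}^2(0,x')\,dx' .$$
Together with (\ref{numer}) and (\ref{denom}), this yields
\begin{equation}\label{exact}
D(u)\le\int_{\R^{n-1}}\frac{kg\,dx'}{\br{x'}^{2n}}+\int\phi_{y_1}^2|\nabla'g|^2\,dx
+\mu(1-\sigma)\int\frac{g^2}{|y|^2}\,d\mathfrak m .
\end{equation}

For the last term we use Hardy's inequality
$$\int_0^\infty r^{b-1}v^2\,dr\le\frac4{b^2}\int_0^\infty r^{b+1}v_r^2\,dr
\qquad(b>0,\ v(\infty)=0).$$
We apply it along rays in the variable $y$, with $r=|y|$, $b=m-2+q\sigma$ and
$v=g\br x^{-qn/2}$. By (\ref{decay}), and since $q(n-\sigma)\ge2n$,
$$\int\frac{g^2}{|y|^2}\,d\mathfrak m\le C\int|y|^{q\sigma-2}v^2\,dx
\le C\int|y|^{q\sigma}|\nabla v|^2\,dx
\le C\int\Big(|\nabla'g|^2+\frac{g^2}{\br{x'}^2}\Big)\frac{dx}{\br x^{2n}} .$$
By (\ref{decay}), the last expression also bounds the middle term of (\ref{exact}). Finally,
$\int_0^\infty\br x^{-2n}dy_1=C\br{x'}^{1-2n}$, and (\ref{had}) follows.\done

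\section{Averaging over rotations and derivation of (\ref{key})}\label{deriv}

Assume that $\mu(\Omega)\ge\mu$, and put
$$u_\varepsilon(x)=\varepsilon^{1-n/2}\,\phi\Big(\frac{x-F(x')e_1}{\varepsilon}\Big).$$
Since $|F(x')|\le C|x'|$, we have $|x|\le C|x-F(x')e_1|$. So (\ref{decay}) gives
$$u_\varepsilon(x)\le C\varepsilon^{n/2}|x|^{1-n},\qquad
|\nabla u_\varepsilon(x)|\le C\varepsilon^{n/2}|x|^{-n}.$$
Fix $\eta\in\CC_0^\infty(B_0)$ with $0\le\eta\le1$ and $\eta=1$ near the origin. As $s<2\le m$,
the function $w|x|^{q(1-n)}$ is integrable outside any neighborhood of the origin. Therefore
$$\|\nabla(\eta u_\varepsilon)\|_2^2\le\|\nabla u_\varepsilon\|_2^2+C\varepsilon^n,\qquad
\|u_\varepsilon\|^2\le\big(\|\eta u_\varepsilon\|^q+C\varepsilon^{qn/2}\big)^{2/q}
\le\|\eta u_\varepsilon\|^2+C\varepsilon^n .$$
The function $\eta u_\varepsilon$ is Lipschitz and vanishes outside $\Omega$, so it belongs to
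$\W(\Omega)$. Our assumption gives $D(\eta u_\varepsilon)\ge0$, and hence
$D(u_\varepsilon)\ge-C\varepsilon^n$.

By dilation invariance, $D(u_\varepsilon)=D(u)$, where $u$ is the function of Proposition
\ref{hadamard} with $g(x')=F(\varepsilon x')/\varepsilon$. We rescale the integral in (\ref{had})
and divide by $\varepsilon^n$:
\begin{equation}\label{scaled}
\int_{\R^{n-1}}\Big(k_\varepsilon F+C(\varepsilon^2+|x'|^2)^{1/2}|\nabla'F|^2
+C\frac{F^2}{|x'|}\Big)\frac{dx'}{(\varepsilon^2+|x'|^2)^n}\ge-C .
\end{equation}

For every $T\in G$, the function $\phi(y_1,Tx')$ is also a minimizer, and it satisfies
(\ref{decay}) with the same constants. So (\ref{scaled}) holds, with the same constants, when
$k_\varepsilon(x')F(x')$ is replaced by $k_\varepsilon(Tx')F(x')$ or, after a change of variable
in this term, by $k_\varepsilon(x')F(T^{-1}x')$. Averaging over $T$, we may replace
$k_\varepsilon F$ in (\ref{scaled}) by $k_\varepsilon\overline F$.

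The region $|x'|\ge\delta$ contributes at most $C(\delta)$ to the integral. On a sphere
$|x'|=\rho<\delta$, which has dimension $n-2\ge1$, the Poincar\'e inequality gives
$M_\rho[F^2]\le f^2(\rho)+C\rho^2f_2(\rho)$. So the mean value of the two quadratic terms in
(\ref{scaled}) over this sphere does not exceed
$$C\Big(1+\frac\varepsilon\rho\Big)\Big(\rho f_2(\rho)+\frac{f^2(\rho)}\rho\Big)
\le\tau(\delta)\Big(1+\frac\varepsilon\rho\Big)|f(\rho)|,$$
where
$$\tau(\delta)=C\sup_{0<\rho<\delta}\Big(\frac{\rho f_2(\rho)}{|f(\rho)|}
+\frac{|f(\rho)|}\rho\Big).$$
By (\ref{concave}) and the relation $f(\rho)=o(\rho)$, we have $\tau(\delta)\to0$ as
$\delta\to0$. Passing to polar coordinates, we obtain (\ref{key}). This completes the proof of
Theorems \ref{Th1} and \ref{Th2}.\done

\begin{thebibliography}{99}\small

\bibitem{BL} H.~Brezis, E.~Lieb, {\it A relation between pointwise convergence of functions and
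convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{ChL} J.-L.~Chern, C.-S.~Lin, {\it Minimizers of Caffarelli--Kohn--Nirenberg inequalities
with the singularity on the boundary}, Arch. Ration. Mech. Anal. {\bf 197} (2010), 401--432.

\bibitem{DN} A.V.~Demyanov, A.I.~Nazarov, {\it On solvability of Dirichlet problem to semilinear
Schr\"odinger equation with singular potential}, Zap. Nauchn. Sem. POMI {\bf 336} (2006), 25--45;
English transl.: J. Math. Sci. {\bf 143} (2007), 2857--2868.

\bibitem{GhK} N.~Ghoussoub, X.S.~Kang, {\it Hardy--Sobolev critical elliptic equations with
boundary singularities}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire {\bf 21} (2004), 767--793.

\bibitem{GhR} N.~Ghoussoub, F.~Robert, {\it The effect of curvature on the best constant in the
Hardy--Sobolev inequalities}, Geom. Funct. Anal. {\bf 16} (2006), 1201--1245.

\bibitem{GhR1} N.~Ghoussoub, F.~Robert, {\it Elliptic equations with critical growth and a large
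set of boundary singularities}, Trans. Amer. Math. Soc. {\bf 361} (2009), 4843--4870.

\bibitem{LU} O.A.~Ladyzhenskaya, N.N.~Ural'tseva, {\it Linear and Quasilinear Elliptic
Equations}, Academic Press, 1968.

\bibitem{L} P.-L.~Lions, {\it The concentration-compactness principle in the calculus of
variations. The locally compact case, part 2}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire
{\bf 1} (1984), 223--283.

\bibitem{M} V.G.~Maz'ya, {\it Sobolev Spaces}, Springer, 1985.

\bibitem{N} A.I.~Nazarov, {\it On the Dirichlet problem generated by the Maz'ya--Sobolev
inequality}, Calc. Var. Partial Differential Equations {\bf 49} (2014), 369--389.
We follow the numbering of arXiv:1101.1616.

\bibitem{R} F.~Rellich, {\it Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. {\bf 46} (1940), 635--636.

\bibitem{Se} E.~Seneta, {\it Regularly Varying Functions}, Lecture Notes in Math. {\bf 508},
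Springer, 1976.

\bibitem{U} N.~Ustinov, {\it The effect of curvature in fractional Hardy--Sobolev inequality with
the Spectral Dirichlet Laplacian}, arXiv:1906.07519.

\end{thebibliography}

\end{document}
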